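\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{All polynomial constants of motion of a particle\\ in near horizon extremal Myers-Perry geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Killing tensors of every rank in the near horizon geometry of the extremal Myers-Perry black hole, in every dimension $d\ge4$ and for arbitrary nonvanishing rotation parameters. Linear and quadratic integrals of the geodesic flow on these backgrounds are known. We prove that they generate all integrals polynomial in the momenta, unless three or more groups of equal rotation parameters satisfy an explicit resonance condition. At a resonance there are new Killing tensors, which we give in closed form. They never occur for $d\le12$ or in rank below five. For each $d\ge13$ and each $R\ge5$, one of these vacuum spacetimes carries a Killing tensor of rank $R$ that is functionally independent of all those of lower rank. We also find the exact number of independent polynomial integrals of the angular mechanics at fixed azimuthal momenta. It is superintegrable in this class if and only if at least three rotation parameters coincide.
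\end{abstract}
\maketitle

\section{Introduction}

The near horizon limit of an extremal rotating black hole has an $SO(2,1)$ factor in its isometry group \cite{bh,FKLR}. A probe particle on such a background is therefore a conformal mechanical system, with generators obeying
\be\label{confalg}
\{H,D\}=H,\qquad \{H,K\}=2D,\qquad \{D,K\}=K .
\ee
The Casimir $\cI=HK-D^2$ is the Hamiltonian of the remaining degrees of freedom, the ``angular mechanics''. We study the Near Horizon Extremal Myers-Perry (NHEMP) geometries \cite{mp,FKLR}, for which many constants of motion have been constructed.

For equal rotation parameters the angular mechanics was solved in \cite{GNS}. For nonequal parameters in odd dimensions, Hakobyan, Nersessian and Sheikh-Jabbari separated the variables in ellipsoidal coordinates \cite{HNS}. Demirchian \cite{Dem} wrote the resulting integrals in Cartesian coordinates for $d=7,9,11$, and observed that they collapse to a single function when the parameters become equal. The most complete treatment is \cite{DNSS}. It gives the quadratic integrals in all dimensions, and additional ones for every pattern of coinciding parameters. The corresponding rank two Killing tensors were studied in \cite{Cher,Sad}, and the equal spin limit of the black hole itself in \cite{PK}.

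These works construct integrals, so they bound their number from below. They do not decide whether there are others. Ref.~\cite{HNS} asks whether special values of the rotation parameters produce additional constants of motion, and suggests that integrals of higher order should then appear. We answer this question for integrals polynomial in the momenta, of any degree.
\begin{itemize}
\item Theorem \ref{thm:main} lists generators for the whole algebra of Killing tensors of every NHEMP geometry.
\item Theorem \ref{thm:red} shows that, at fixed azimuthal momenta, only coincidences among the parameters affect the number of integrals. The counts obtained in \cite{Dem,DNSS} are exact.
\item Theorem \ref{thm:res} shows that the full geodesic flow does acquire higher order integrals at special parameters. This happens in exactly the dimensions $d\ge13$, and the lowest possible rank is five.
\end{itemize}

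Higher rank Killing tensors have been found before in Eisenhart lifts \cite{GHKW}, in Ricci-flat metrics of ultrahyperbolic signature \cite{CG}, and in Lense-Thirring metrics \cite{GK}. As in \cite{GK,GOKK}, ours are products of vector fields that are not themselves isometries of the spacetime. Here they live on exact Lorentzian vacuum solutions, and their irreducibility follows from the classification.

Several of our tools are borrowed. The generating function of the quadratic integrals is that of the Neumann system \cite{Moser}; see \cite{DH,Jov} for repeated eigenvalues and Rosochatius terms. Nondegeneracy of frequencies was proved for the related geodesic flow on an ellipsoid by Kn\"orrer \cite{Kn}, and proving it by counting zeros of Abelian differentials is a method of finite-gap theory \cite{BK}. We also use the lowest order term of an integral along an invariant submanifold, as in \cite{Zig}, and the exchange of energy and coupling constant \cite{HGDR}.

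Section \ref{sec:conf} puts the geodesic Hamiltonian in a form valid for all parameters. Section \ref{sec:int} states and proves the results, and Section \ref{sec:sum} discusses them.

\section{NHEMP conformal mechanics}\label{sec:conf}

Let $d=2N+1+\sigma\ge4$ with $\sigma\in\{0,1\}$. The rotation parameters $a_1,\dots,a_N$ are nonzero, and we make them positive by reflecting azimuthal angles. With $r_H$ the horizon radius, put $m_i=1+a_i^2/r_H^2$. Extremality is the condition
\be\label{ext}
\sum_{i=1}^N\frac1{m_i}=1-\frac\sigma2 .
\ee
The latitudinal coordinates $\mu_I$, $I=1,\dots,N+\sigma$, obey $\sum_I\mu_I^2=1$, and $m_{N+1}=1$ if $\sigma=1$. The metric is\footnote{We take $b$, $k_i$ and the sign in $g_0$ below from \cite{DNSS}; the values printed in \cite{Dem} differ. The Cartesian coordinates of those papers are $x_I=\sqrt{m_I}\,\mu_I$.} \cite{FKLR,DNSS}
\be\label{metric}
\frac{ds^2}{r_H^2}=\frac Qb\Big(-r^2d\tau^2+\frac{dr^2}{r^2}\Big)+\sum_Im_I\,d\mu_I^2+\sum_im_i\mu_i^2(D\varphi_i)^2+\frac1Q\Big(\sum_i m_ic_i\mu_i^2D\varphi_i\Big)^2 ,
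\ee
where $D\varphi_i=d\varphi_i+k_ir\,d\tau$ and
\be
Q=\sum_I\frac{\mu_I^2}{m_I},\qquad c_i=\frac{\sqrt{m_i-1}}{m_i},\qquad k_i=\frac{2c_i}{b\,m_i},\qquad b=2-\sigma-2\sum_{i=1}^N\frac1{m_i^2} .
\ee
All of $Q,c_i,k_i,b$ are positive.

We combine the angles into a unit vector $q\in\mathbb R^n$, $n=d-1$, by $z_i=q_{2i-1}+\ii q_{2i}=\mu_ie^{\ii\varphi_i}$, with $q_n=\mu_{N+1}$ if $\sigma=1$. The metric is real analytic on the simply connected manifold $\{\tau\in\mathbb R,\ r>0\}\times S^{n-1}$. Let $p$ be the momentum conjugate to $q$, with $q\cdot p=0$. Let $M$ be the diagonal matrix with entries $M_A$ equal to $m_1,m_1,\dots,m_N,m_N$, followed by $1$ if $\sigma=1$. Define
\be\label{T}
L_{AB}=q_Ap_B-q_Bp_A,\qquad T=\sum_{A<B}\frac{L_{AB}^2}{M_AM_B},\qquad Q=\sum_A\frac{q_A^2}{M_A}.
\ee
By Lagrange's identity $T/Q=p\cdot M^{-1}p-(p\cdot M^{-1}q)^2/Q$, which is the inverse of the ellipsoid metric $dq\cdot M\,dq$.

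Let $\kappa_1<\dots<\kappa_s$ be the distinct eigenvalues of $M$. We call the eigenspaces $V_\alpha$ \emph{blocks} and write $n_\alpha=\dim V_\alpha$. A \emph{rotating} block comes from $N_\alpha$ equal rotation parameters and has $n_\alpha=2N_\alpha$. It is \emph{multiple} if $N_\alpha\ge2$. For $\sigma=1$ there is also one nonrotating block, with $n_\alpha=1$. For a rotating block, $c_\alpha$ and $k_\alpha$ denote the common values of $c_i$ and $k_i$, and
\be
e_\alpha=\sum_{i\in\alpha}p_{\varphi_i},\qquad k\cdot e=\sum_\alpha k_\alpha e_\alpha,\qquad c\cdot e=\sum_\alpha c_\alpha e_\alpha .
\ee

The azimuthal part of \eqref{metric} is a rank one perturbation of a diagonal matrix, with inverse $\delta_{ij}/(m_i\mu_i^2)-c_ic_j$. The inverse metric, multiplied by $r_H^2$, is therefore
\be\label{Ham}
\cH=\frac{T-b\,\cC}{Q}-(c\cdot e)^2,\qquad \cC=\Big(\frac{p_\tau}r-k\cdot e\Big)^2-(rp_r)^2 .
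\ee
We use the convention $\{p_r,r\}=1$, so that $\dot f=\{\cH,f\}$. The conformal generators
\be\label{HDK}
H=p_\tau,\qquad D=\tau p_\tau-rp_r,\qquad K=\Big(\tau^2+\frac1{r^2}\Big)p_\tau-2\tau rp_r-\frac{2\,k\cdot e}{r}
\ee
commute with $\cH$ and satisfy \eqref{confalg}, with $\cI=\cC-(k\cdot e)^2$. On the mass shell $\cH=-m_0^2r_H^2$ this gives the Hamiltonian of the angular mechanics,
\be\label{ang}
\cI=\frac1b\,(T+g_0Q)-(k\cdot e)^2,\qquad g_0=m_0^2r_H^2-(c\cdot e)^2 .
\ee

A Killing tensor of rank $R$ is an integral of the geodesic flow that is a homogeneous polynomial of degree $R$ in the momenta. We allow smooth complex coefficients. Besides the Liouville-Arnold theorem we use two standard facts.
\begin{enumerate}
\item[(K1)] The Killing tensors of a given rank are the parallel sections of a linear connection obtained by prolonging the Killing equation \cite{Wolf,GL}. On a connected manifold they thus form a finite dimensional space and are determined by a finite jet at any point. If the metric is analytic they are analytic. If in addition the manifold is simply connected, they extend to it from any connected open subset.
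\item[(K2)] Every Killing tensor of a round sphere is a polynomial in its Killing vectors \cite{Tak,Tho}.
\end{enumerate}

\section{Integrals of motion}\label{sec:int}

We first collect the quadratic integrals. Put $Q_\lambda(u,v)=u\cdot(M-\lambda)^{-1}v$, let $g$ be a parameter, and define
\be\label{Phi}
\Phi(\lambda)=Q_\lambda(q,q)\big[Q_\lambda(p,p)+g\big]-Q_\lambda(q,p)^2=\sum_{\alpha=1}^s\left[\frac{\ell_\alpha^2}{(\kappa_\alpha-\lambda)^2}+\frac{F_\alpha}{\kappa_\alpha-\lambda}\right].
\ee
Writing $\rho_\alpha$ for the length of the component of $q$ in $V_\alpha$, we have
\be\label{F}
\ell_\alpha^2=\sum_{\substack{A<B\\A,B\in\alpha}}L_{AB}^2,\qquad
F_\alpha=g\rho_\alpha^2+\sum_{\beta\ne\alpha}\ \sum_{A\in\alpha,\,B\in\beta}\frac{L_{AB}^2}{\kappa_\beta-\kappa_\alpha},\qquad \sum_\alpha F_\alpha=g,\qquad \Phi(0)=T+gQ .
\ee
Where all $\rho_\alpha>0$, we use as coordinates the directions $\hat q_\alpha\in S^{n_\alpha-1}$ of the components of $q$, together with the zeros $\lambda_a\in(\kappa_a,\kappa_{a+1})$, $a=1,\dots,s-1$, of $Q_\lambda(q,q)$. Then $\ell_\alpha^2$ is the Hamiltonian of the round sphere $S^{n_\alpha-1}$, and
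\be
\rho_\alpha^2=\frac{\prod_a(\kappa_\alpha-\lambda_a)}{\prod_{\beta\ne\alpha}(\kappa_\alpha-\kappa_\beta)} .
\ee
The momentum conjugate to $\lambda_a$ is $\pi_a=-\frac12Q_{\lambda_a}(q,p)$, so \eqref{Phi} gives the separated equations
\be\label{sep}
4\pi_a^2+\Phi(\lambda_a)=0 .
\ee
These are of St\"ackel form, so at fixed $g$ all $F_\alpha$ and $\ell_\alpha^2$ commute. For nonequal parameters and $g=g_0$ they are the separated equations of \cite{HNS}, and the integrals of \cite{Dem,DNSS} are linear combinations of the $F_\alpha$ and of terms depending only on $p_{\varphi_i}$ and $g_0$.

To pass to spacetime we replace $g$ by the conserved function
\be\label{G}
G=\frac{b\,\cC-T}{Q}=-\cH-(c\cdot e)^2 .
\ee
If $f(g,q,p)$ commutes with $k\cdot e$ and $c\cdot e$, then \eqref{Ham} gives
\be\label{swap}
\{\cH,f(G,q,p)\}=\frac1Q\,\{T+gQ,f\}\Big|_{g=G}.
\ee
Hence the $F_\alpha$ with $g=G$ are Killing tensors of rank two.

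Next let $\cA$ be the algebra generated by the $L_{AB}$ with both indices in the same block. Its elements commute with $T$ and $Q$. Those that also commute with $k\cdot e$ and $c\cdot e$ form a subalgebra $\cA_0$, and by \eqref{Ham} they are integrals of $\cH$. To describe $\cA_0$, put $\zeta_i=p_{2i-1}+\ii p_{2i}$. The algebra $\cA$ is generated by
\be
U_{ij}=z_i\bar\zeta_j-\zeta_i\bar z_j,\qquad B_{ij}=z_i\zeta_j-z_j\zeta_i,\qquad \bar B_{ij}\qquad\qquad(m_i=m_j).
\ee
We say that $f$ has \emph{weight} $w$ if $\{e_\alpha,f\}=\ii w_\alpha f$ for every rotating block. The $U_{ij}$ have weight zero; they are the Killing vectors of $\prod_\alpha U(N_\alpha)$. The $B_{ij}$ and $\bar B_{ij}$ exist only in multiple blocks, have weight $2$ and $-2$ in their own block, and are not conserved. For an integer vector $\nu$ indexed by the multiple blocks, let $W_\nu$ denote any product
\be\label{W}
W_\nu=\prod_{\nu_\alpha>0}\big(\nu_\alpha\text{ factors }B_{ij}\text{ of block }\alpha\big)\prod_{\nu_\alpha<0}\big(|\nu_\alpha|\text{ factors }\bar B_{ij}\text{ of block }\alpha\big),\qquad i\neq j .
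\ee
It has weight $2\nu$ and degree $|\nu|=\sum_\alpha|\nu_\alpha|$. Within a block, $B_{ij}\bar B_{i'j'}=U_{ii'}U_{jj'}-U_{ij'}U_{ji'}$. So $\cA$ is spanned by the $W_\nu$ times monomials in the $U_{ij}$. Since $k_\alpha=2c_\alpha/(b\kappa_\alpha)$, it follows that $\cA_0$ is generated by the $U_{ij}$ and by the $W_\nu$ with $\nu$ in the \emph{resonance lattice}
\be\label{Lambda}
\Lambda=\Big\{\nu:\ \sum_\alpha\nu_\alpha c_\alpha=0,\quad \sum_\alpha\nu_\alpha\frac{c_\alpha}{\kappa_\alpha}=0\Big\}.
\ee
Our main result is that this list is complete.

\begin{theorem}\label{thm:main}
For any $d\ge4$ and any nonvanishing rotation parameters, the algebra of Killing tensors of \eqref{metric} on any connected open set is generated by
\[
H,\ D,\ K,\qquad U_{ij}\ \ (m_i=m_j),\qquad F_1,\dots,F_s\ \ (\text{with }g=G),\qquad W_\nu\ \ (\nu\in\Lambda).
\]
\end{theorem}

An integral might also exist only for special values of the $p_{\varphi_i}$ and $m_0$, and then it would not be a Killing tensor. We therefore treat separately the \emph{reduced} angular mechanics of \cite{HNS,Dem,DNSS}. This is \eqref{ang} with $p_{\varphi_i}$ and $g_0$ fixed numbers. It has $N+\sigma-1$ degrees of freedom, so the question arises for $d\ge6$.

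\begin{theorem}\label{thm:red}
Let $d\ge6$, and fix any real values of $p_{\varphi_i}$ and $g_0$. On any connected open subset of its configuration space, the maximal number of functionally independent integrals of the reduced angular mechanics that are polynomial in the momenta is
\be\label{count}
\varrho=N+\sigma-1+\sum_{N_\alpha\ge2}(N_\alpha-2).
\ee
If the $m_i$ are pairwise distinct, every such integral is a polynomial in the $F_\alpha$ with $g=g_0$.
\end{theorem}

Both theorems rest on the case $g=0$, with which we begin.

\subsection{Free angular system}

In this subsection $g=0$, and $M$ is any positive diagonal matrix, with arbitrary multiplicities $n_\alpha$.

\begin{proposition}
Let $n\ge3$. Every Killing tensor of the metric on $S^{n-1}$ with Hamiltonian $T$, on any connected open set, is a polynomial in the $F_\alpha$ with coefficients in $\cA$.
\end{proposition}

The proof uses the following count of zeros.

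\begin{lemma}
Let $s\ge2$. Let $y^2$ be a real polynomial of degree $2s-2$ with simple positive roots, which is nonnegative exactly on disjoint compact intervals $I_1,\dots,I_{s-1}$. Let $\Gamma_a$ be a small loop around $I_a$, and let $\epsilon$ be a root of $y^2$. If a real polynomial $S$ of degree at most $s-1$ satisfies
\be
S(0)=0,\qquad\oint_{\Gamma_a}\frac{S(\lambda)\,d\lambda}{(\lambda-\epsilon)\,y}=0\quad(a=1,\dots,s-1),
\ee
then $S=0$.
\end{lemma}

\begin{proof}
The function $y$ is single valued off the intervals and grows like $\lambda^{s-1}$. The sum of the integrals is given by the residue at infinity, so the coefficient of $\lambda^{s-1}$ in $S$ vanishes. For each of the $s-2$ intervals not containing $\epsilon$, we collapse the loop and get $\int_{I_a}S\,d\lambda/((\lambda-\epsilon)|y|)=0$. So $S$ has a zero in each of them. Together with $\lambda=0$ this makes $s-1$ zeros, while $\deg S\le s-2$.
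\end{proof}

\begin{proof}[Proof of the Proposition]
For $s=1$ this is (K1) and (K2), so let $s\ge2$. By (K1), a Killing tensor $f$ is analytic on all of $T^*S^{n-1}$. Since $\sum_\alpha F_\alpha=0$, we can write
\be\label{PhiP}
\Phi(\lambda)=\sum_\alpha\frac{\ell_\alpha^2}{(\kappa_\alpha-\lambda)^2}+\frac{P(\lambda)}{\Delta(\lambda)},\qquad \Delta=\prod_\alpha(\lambda-\kappa_\alpha),\qquad\deg P\le s-2 .
\ee
The coefficients of $P$ span the same space as the $F_\alpha$. Steps 1--3 show that
\be\label{comm}
\{F_\alpha,f\}=\{\ell_\alpha^2,f\}=0\qquad\text{for all }\alpha .
\ee

\emph{Step 1: reduction to $n_\alpha\le2$.} At any phase point, the components of $q$ and $p$ in $V_\alpha$ lie in a subspace $V'_\alpha$ of dimension $\min(n_\alpha,2)$. The cotangent bundle of the unit sphere in $\bigoplus_\alpha V'_\alpha$ is the fixed set of an orthogonal involution preserving all $F_\alpha$ and $\ell_\alpha^2$. It is therefore invariant under their flows and under the flow of $T$. It carries the same system with smaller multiplicities. So it suffices to prove \eqref{comm} when all $n_\alpha\le2$. Then $\ell_\alpha$ is the momentum of a cyclic angle if $n_\alpha=2$, and is absent if $n_\alpha=1$. The $\ell_\alpha$ and the coefficients of $P$ form a complete commuting set.

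\emph{Step 2: a family of tori.} Choose an index $a_0\in\{1,\dots,s-1\}$. Take $P$ with positive leading coefficient and with one root $\gamma_a\in(\kappa_a,\kappa_{a+1})$ for each $a\ne a_0$. Then $y^2=-\Delta P$ is as in the Lemma, with
\be
I_a=[\kappa_a,\gamma_a]\ \ (a<a_0),\qquad I_{a_0}=[\kappa_{a_0},\kappa_{a_0+1}],\qquad I_a=[\gamma_a,\kappa_{a+1}]\ \ (a>a_0).
\ee
Let $P$ vary near this polynomial, and let the $\ell_\alpha$ be small and positive. By \eqref{sep} and \eqref{PhiP}, $\lambda_a$ is confined to an interval $I_a'\subset I_a$. Each endpoint of $I_a'$ is either a simple zero of $\Phi$, or a simple pole $\kappa_\alpha$ with $n_\alpha=1$. The first kind is an ordinary turning point. At the second kind the trajectory crosses a coordinate hyperplane; there $\pm|\lambda_a-\kappa_\alpha|^{1/2}$ is a regular coordinate, and its momentum is nonzero. The level sets are thus compact and regular, and their components are Liouville tori.

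With fixed loops $\Gamma_a$, define
\be
J_a=\oint_{\Gamma_a}\sqrt{-\Phi}\,d\lambda .
\ee
This equals $\pm2\int_{I'_a}\sqrt{-\Phi}\,d\lambda$ plus the contributions of the residues at the enclosed $\kappa_\alpha$, which are constant multiples of the $\ell_\alpha$. Hence $J_a$ and $\ell_\alpha$ are linear combinations of the action variables with constant coefficients. Moreover $J_a$ is analytic in $P$ and the $\ell_\alpha^2$ near $\ell=0$. At $\ell=0$, where $\sqrt{-\Phi}=y/\Delta$, its variation is
\be\label{dJ}
\delta J_a=-\frac12\oint_{\Gamma_a}\frac{\Delta\,\delta\Phi}{y}\,d\lambda .
\ee
If $\delta\Phi=\delta P/\Delta$ and all $\delta J_a$ vanish, then $\delta P$ has a zero in each of the $s-1$ intervals, so $\delta P=0$. Therefore $(J_a,\ell_\alpha)$ are local coordinates on the space of tori, related to the actions by a constant invertible matrix. Also, $T=\Phi(0)$ is an analytic function of the $J_a$ and the $\ell_\alpha^2$ near $\ell=0$.

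\emph{Step 3: the frequencies obey no identical relation.} Suppose that, for real constants $u_a$ and $v_\alpha$,
\be\label{rel}
\sum_au_a\frac{\partial T}{\partial J_a}+\sum_\alpha v_\alpha\frac{\partial T}{\partial\ell_\alpha}=0
\ee
on an open set of these tori. By analyticity this holds in a neighbourhood of $\ell=0$. Its terms of order zero and one in $\ell$ give
\be\label{rel2}
\sum_au_a\frac{\partial T}{\partial J_a}=0,\qquad v_\alpha\frac{\partial T}{\partial(\ell_\alpha^2)}=0\qquad\text{at }\ell=0 .
\ee

At $\ell=0$, the derivative of $\Phi$ with respect to $\ell_\alpha^2$ at fixed $J$ has the form $S/((\lambda-\kappa_\alpha)\Delta)$, where $\deg S\le s-1$ and $S(\kappa_\alpha)\ne0$. By \eqref{dJ}, all periods of $S\,d\lambda/((\lambda-\kappa_\alpha)y)$ over the $\Gamma_a$ vanish. Since $S\neq0$, the Lemma forces $S(0)\ne0$. This says that $\partial T/\partial(\ell_\alpha^2)\ne0$, so $v_\alpha=0$.

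Now put $Y=\sum_au_a\,\partial P/\partial J_a$ at $\ell=0$. This is a polynomial of degree at most $s-2$ depending on $P$. By \eqref{rel2} and \eqref{dJ}, for all nearby $P$,
\be\label{Y}
Y(0)=0,\qquad\oint_{\Gamma_a}\frac{Y\,d\lambda}y=-2u_a .
\ee
Differentiate \eqref{Y} with respect to a root $\gamma$ of $P$, keeping the other roots and the leading coefficient fixed. We find that $S=(\lambda-\gamma)\,\partial_\gamma Y+\frac12Y$ satisfies the hypotheses of the Lemma with $\epsilon=\gamma$. Hence $S=0$, and in particular $Y(\gamma)=0$. So $Y$ vanishes at $0$ and at the $s-2$ roots of $P$. It follows that $Y=0$ and all $u_a=0$.

Each of the countably many integer relations among the frequencies thus holds only on a set of tori of measure zero. On every other torus the orbits of $T$ are dense, so $f$ is constant on it. This proves \eqref{comm} on an open set, and hence everywhere by analyticity.

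\emph{Step 4: polynomiality.} We return to arbitrary $n_\alpha$ and work where all $\rho_\alpha>0$. There the phase space is the product of the $(\lambda,\pi)$ space and the $T^*S^{n_\alpha-1}$ with $n_\alpha\geq2$. By \eqref{comm} and (K2), as a function on each $T^*S^{n_\alpha-1}$, $f$ is a polynomial of bounded degree in the $L_{AB}$ of that block. Hence $f$ is a finite sum $\sum_t A_t\,f_t(\lambda,\pi)$, with $A_t\in\cA$ and $f_t$ polynomial in $\pi$.

Freeze the variables on the $T^*S^{n_\alpha-1}$. By \eqref{comm}, $f$ is locally constant on the regular level sets of $P$ in the $(\lambda,\pi)$ space, which are products of the curves \eqref{sep}. For each $a$ we can arrange that $I'_a$ ends at a simple zero of $\Phi$. If $s\ge3$, take $a_0\ne a$. If $s=2$, then $n\ge3$ provides a block with $\ell_\alpha>0$. Moving $\lambda_a$ to this zero and back reverses $\pi_a$ and changes nothing else. So $f$ is even in $\pi_a$ on an open set, and therefore identically.

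We may now eliminate all $\pi_a^2$ by \eqref{sep}. This writes $f$ as a polynomial in elements of $\cA$ and in the coefficients of $P$, with coefficients analytic in the $\lambda_a$. Since $f$ is locally constant on the level sets, this expression does not depend on the $\lambda_a$. Fixing their values gives the claim.
\end{proof}

\subsection{Fixed azimuthal momenta}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Let $L'_{IJ}=\mu_Ip_{\mu_J}-\mu_Jp_{\mu_I}$. For $I\ne J$, the sum of $L_{AB}^2$ over the coordinates $q_A$ belonging to $\mu_I$ and $q_B$ belonging to $\mu_J$ is
\be
L_{IJ}'^{\,2}+p_{\varphi_I}^2\frac{\mu_J^2}{\mu_I^2}+p_{\varphi_J}^2\frac{\mu_I^2}{\mu_J^2},\qquad p_{\varphi_{N+1}}=0 .
\ee
So $b\,\cI$ and $F_\alpha$ are, up to potentials, the free functions $T'$ and $F'_\alpha$ built from the matrix $\mathrm{diag}(m_I)$ on $S^{N+\sigma-1}$. The leading part in the momenta of a polynomial integral commutes with $T'$. Since $N+\sigma\ge3$, the Proposition puts it in the graded algebra $\mathcal R$ generated by the $F'_\alpha$ and the $L'_{ij}$ with $m_i=m_j$.

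If the $m_i$ are distinct, the leading part is a polynomial in the $F'_\alpha$. Subtracting the same polynomial in the $F_\alpha$ lowers the degree of the integral, and induction proves the last assertion.

In general, the $L'_{ij}$ of a multiple block are the components of a decomposable bivector in $\mathbb R^{N_\alpha}$, and exactly $2N_\alpha-3$ of them are independent. They do not involve the $\pi_a$, whereas by \eqref{sep} the $F'_\alpha$ contain $s-1$ independent functions of the $\pi_a$. So $\mathcal R$ has transcendence degree
\be
s-1+\sum_{N_\alpha\ge2}(2N_\alpha-3)=\varrho .
\ee
Consequently the integrals of degree at most $R$ span a space of dimension $O(R^\varrho)$. The monomials in $\varrho+1$ independent integrals would give growth of order $R^{\varrho+1}$, so there are at most $\varrho$ of them. The bound is attained by the $F_\alpha$ and the $|U_{ij}|^2$, because their leading parts $F'_\alpha$ and $L_{ij}'^{\,2}$ contain $\varrho$ independent functions.
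\end{proof}

\subsection{Full geodesic flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (K1) we may work with analytic Killing tensors on the whole spacetime. Those of a given rank form a finite dimensional representation of the algebra \eqref{confalg} and of the commuting torus generated by the $e_\alpha$. So it suffices to consider a nonzero Killing tensor $f$ of definite weight $w$.

\emph{Step 1: $k\cdot w=0$.} The Killing vector
\be
Z=K-H+2\,k\cdot e=\Big(\tau^2+\frac1{r^2}-1\Big)p_\tau-2\tau rp_r+2\Big(1-\frac1r\Big)k\cdot e
\ee
vanishes at every point with $\tau=0$, $r=1$. Its linearization there has eigenvalues $\pm2$ and $0$. It therefore acts with real eigenvalues on finite jets of tensor fields at such a point, and by (K1) also on Killing tensors. The element $K-H$ of the conformal algebra is hyperbolic, so it too has real eigenvalues. These two operators commute, and hence their difference $2\,k\cdot e$ has real eigenvalues. Its eigenvalue on $f$ is $2\ii\,k\cdot w$, so $k\cdot w=0$.

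\emph{Step 2: removing the conformal generators.} Each irreducible representation of \eqref{confalg} is generated by a vector that commutes with $H$ and is an eigenvector of $D$. Let $f$ be such a vector. Write $f=H^jf'$, where $f'$ does not vanish identically at $p_\tau=0$. Then $f'$ is again a Killing tensor, with $\{H,f'\}=0$ and $\{D,f'\}=-hf'$. By finite dimensionality $h\ge0$, and $h=0$ only if $f'$ also commutes with $K$. In terms of $v=p_\tau/r$ and $u=rp_r$ we have
\be
f'=r^h\,\Psi(v,u,q,p),
\ee
with $\Psi$ polynomial in $v,u,p$.

Consider a geodesic with $p_\tau=0$ and $u\ne0$. On it $u=-D$ is constant. By \eqref{Ham} and the conservation of $\cH$, $\cC$ and $c\cdot e$, the pair $(q,p)$ stays in a compact set. Also $\dot r/r=2bu/Q$. So the geodesic is complete, $\Psi$ is bounded on it, and $r\to0$ in one direction. If $h>0$, the conserved quantity $f'$ must vanish on every such geodesic, contrary to its choice. Hence $h=0$, and $f'$ commutes with $K$.

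Using Step 1, the last condition at $\tau=0$ reads
\be
\big[u\,\partial_v+(v-k\cdot e)\,\partial_u\big]\Psi=0 .
\ee
A polynomial in $v-k\cdot e$ and $u$ that is invariant under this boost is a polynomial in $(v-k\cdot e)^2-u^2=\cC$. The representation generated by $f$ consists of $f'$ times polynomials in $H,D,K$. We may therefore assume from now on that $f=f(\cC,q,p)$ is polynomial in $\cC$ and $p$. Since it commutes with $k\cdot e$, it is an integral of \eqref{Ham} on $T^*S^{n-1}$, with $\cC$ regarded as a free real parameter.

\emph{Step 3: $c\cdot w=0$.} Fix a rotating block $\alpha$. Write $q=\sqrt{1-|\xi|^2}\,\hat q_\alpha+\xi$ with $\xi\perp V_\alpha$, and let $\eta$ be conjugate to $\xi$. The ellipsoid metric is
\be
dq\cdot M\,dq=\kappa_\alpha(1-|\xi|^2)|d\hat q_\alpha|^2+\sum_{\beta\ne\alpha}\kappa_\beta|d\xi_\beta|^2+\kappa_\alpha\frac{(\xi\cdot d\xi)^2}{1-|\xi|^2}.
\ee
Thus $(T-b\,\cC)/Q$ depends on $T^*S^{n_\alpha-1}$ only through $\ell_\alpha$. Its expansion in $(\xi,\eta)$ is
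\be
\frac{T-b\,\cC}Q=\frac{\ell_\alpha^2}{\kappa_\alpha}-b\kappa_\alpha\cC+\cH_2+O(4),\qquad
\cH_2=\sum_{\beta\ne\alpha}\Big(\frac{|\eta_\beta|^2}{\kappa_\beta}+\frac{\kappa_\beta\Omega_\beta^2}4|\xi_\beta|^2\Big),
\ee
with oscillator frequencies given by
\be\label{Omega}
\Omega_\beta^2=\frac4{\kappa_\beta}\left[\frac{\ell_\alpha^2}{\kappa_\alpha}+b\kappa_\alpha\Big(\frac{\kappa_\alpha}{\kappa_\beta}-1\Big)\cC\right].
\ee

We work on the connected region $\ell_\alpha>0$; for $N_\alpha=1$ we mean by this $\ell_\alpha=e_\alpha>0$. There $\ell_\alpha$ generates an analytic circle action that preserves $\cH$ and all $e_\beta$. Each Fourier component of $f$ under this action is an analytic integral of weight $w$. Choose a nonzero one, $f_t$, with $\{\ell_\alpha,f_t\}=\ii tf_t$. If $N_\alpha=1$, then $t=w_\alpha$.

Let $f^0$ be the lowest nonzero homogeneous term of $f_t$ in $(\xi,\eta)$. Since $c\cdot e=c_\alpha e_\alpha+O(2)$, the lowest order of $\{\cH,f_t\}=0$ is
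\be
\{\cH_2,f^0\}_{\xi,\eta}+2\ii\Big[\frac{t\,\ell_\alpha}{\kappa_\alpha}-(c\cdot w)\,c_\alpha e_\alpha\Big]f^0=0 .
\ee
Take $|\cC|$ small relative to $\ell_\alpha^2$, so that all $\Omega_\beta>0$. On polynomials in $(\xi,\eta)$ of a fixed degree, the eigenvalues of $\{\cH_2,\cdot\}_{\xi,\eta}$ are $\ii\sum_\beta t_\beta\Omega_\beta$, for finitely many integer vectors $(t_\beta)$. The coefficients of $f^0$ are analytic and not all zero. So for one of these vectors the relation
\be\label{freq}
\frac12\sum_{\beta\neq\alpha} t_\beta\Omega_\beta+\frac{t\,\ell_\alpha}{\kappa_\alpha}-(c\cdot w)\,c_\alpha e_\alpha=0
\ee
holds on an open set.

By \eqref{Omega}, the $\Omega_\beta$ have pairwise distinct branch points as functions of $\cC$. Continuing \eqref{freq} around each of them shows that all $t_\beta=0$. If $N_\alpha\ge2$, then $\ell_\alpha$ and $e_\alpha$ are independent, and \eqref{freq} gives $c\cdot w=0$. If no block is multiple, it gives $w_\alpha=(c\cdot w)\kappa_\alpha c_\alpha$ for every rotating block. Step 1 then yields
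\be
0=k\cdot w=(c\cdot w)\sum_\alpha k_\alpha\kappa_\alpha c_\alpha .
\ee
The sum is positive, so again $c\cdot w=0$.

\emph{Step 4: induction on the rank.} Substitute $\cC=(T+gQ)/b$. Then $f$ becomes a polynomial in $g$ and $p$, homogeneous when $g$ is given degree two. By Steps 1 and 3 and \eqref{swap}, it commutes with $T+gQ$ for every $g$. Its value at $g=0$ is a Killing tensor of $T$. By the Proposition this value equals $\mathcal P(F_\alpha)|_{g=0}$, for a polynomial $\mathcal P$ with coefficients in $\cA$.

The $F_\alpha$ have weight zero. We may therefore keep in $\mathcal P$ only the terms of the same degree as $f$ whose coefficients have weight $w$. These coefficients lie in $\cA_0$. Now $f-\mathcal P(F_\alpha)$ is divisible by $g=\sum_\alpha F_\alpha$. The quotient is a polynomial in $g$ and $p$ of weight $w$ that commutes with $T+gQ$, and its degree is lower by two. By induction, $f$ is a polynomial in the $F_\alpha$ with coefficients in $\cA_0$.
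\end{proof}

\subsection{Nonequal and isotropic cases}

Setting $\lambda=0$ and $g=G$ in \eqref{Phi} gives
\be\label{reduc}
\sum_\alpha\Big(\frac{F_\alpha}{\kappa_\alpha}+\frac{\ell_\alpha^2}{\kappa_\alpha^2}\Big)=b\,\big[HK-D^2+(k\cdot e)^2\big].
\ee
Each $\ell_\alpha^2$ is an element of $\cA$ of weight zero, hence a polynomial in the $U_{ij}$. So one of the $F_\alpha$ is redundant, which is the reducibility found in \cite{Cher}.

Suppose the $m_i$ are pairwise distinct. Then $\Lambda=0$ and $s=N+\sigma$. We are left with the $d+1$ generators $H,D,K$, $p_{\varphi_i}$ and $F_1,\dots,F_{s-1}$, and they obey no relation. Indeed, $H,D,G,p_{\varphi_i},\pi_a$ can be varied independently at fixed $\lambda_a$, so by \eqref{sep} the $d+1$ functions $H,D,p_{\varphi_i},F_1,\dots,F_s$ are independent. The number $\mathcal N_R$ of linearly independent Killing tensors of rank $R$ is therefore given by
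\be
\sum_{R\ge0}\mathcal N_R\,x^R=\frac1{(1-x)^{N+3}\,(1-x^2)^{N+\sigma-1}} .
\ee
For $d=7,9,11$ this shows that the integrals of \cite{Dem}, together with the metric and the Killing vectors, generate all polynomial integrals. For $d=4$ it shows that every Killing tensor of the near horizon extremal Kerr geometry is a polynomial in the metric and the four Killing vectors.

In the isotropic case $\sigma=0$, $m_i=N$, there is a single block and again $\Lambda=0$. By \eqref{reduc}, every Killing tensor is then a polynomial in the Killing vectors of $SO(2,1)\times U(N)$.

\subsection{Resonant case}

It remains to decide when the tensors $W_\nu$ occur.

\begin{theorem}\label{thm:res}
(a) If there are fewer than three multiple blocks, in particular if $d\le12$, then $\Lambda=0$.

(b) Suppose $\Lambda\ne0$, and let $\nu$ be a nonzero element with minimal $|\nu|$. Then $|\nu|\ge5$, and the Killing tensor $\mathrm{Re}\,W_\nu$ is functionally independent of all Killing tensors of lower rank.

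(c) For every $d\ge13$ and every $R\ge5$ there are rotation parameters for which this minimum equals $R$.
\end{theorem}

\begin{proof}
(a) Any two of the vectors $(c_\alpha,c_\alpha/\kappa_\alpha)$ are linearly independent. Three multiple blocks require $N\ge6$, that is $d\geq13$.

(b) By \eqref{ext}, a multiple block has $1/\kappa_\alpha\le1/2$. Hence $c_\alpha\in(0,\frac12]$ determines $\kappa_\alpha$, and
\be
\frac{c_\alpha}{\kappa_\alpha}=\phi(c_\alpha),\qquad\phi(c)=\frac c2\Big(1-\sqrt{1-4c^2}\Big)=c^3+c^5+2c^7+\dots
\ee
The series has nonnegative coefficients, so $\phi$ is strictly convex on $[0,\frac12]$, with $\phi(0)=0$.

A nonzero $\nu\in\Lambda$ gives two nonempty lists of numbers $c_\alpha$, with no common entry and $|\nu|$ entries in total. The lists have equal sums, and equal sums of $\phi$. Neither can have just one entry, because the other would then have at least two, and $\phi(c+c')>\phi(c)+\phi(c')$. They cannot both have two entries, because one pair would lie strictly between the other two numbers and so have a smaller sum of $\phi$. Hence $|\nu|\ge5$.

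By Theorem \ref{thm:main}, all Killing tensors of rank below the minimal $|\nu|$ have weight zero, so they are invariant under the flow of every $e_\alpha$. For $\nu_\alpha\ne0$ this flow rotates the phase of $W_\nu$, which is nonzero on a dense open set. So $\mathrm{Re}\,W_\nu$ is independent of them.

(c) Take three rotating blocks with $(N_1,N_2,N_3)=(2,2,N-4)$, labelled here so that $c_1<c_2<c_3$. We look for parameters with $\nu=(\nu_1,-2,1)\in\Lambda$, where $\nu_1=R-3\ge2$. Given $c_3\in(0,\frac12]$, the first condition in \eqref{Lambda} is $c_2=(\nu_1c_1+c_3)/2$. The second is $\chi(c_1)=0$, where
\be
\chi(c_1)=\nu_1\phi(c_1)+\phi(c_3)-2\phi\Big(\frac{\nu_1c_1+c_3}2\Big),\qquad 0\le c_1\le\frac{c_3}{\nu_1}.
\ee
Strict convexity gives
\be
\chi(0)=\phi(c_3)-2\phi(c_3/2)>0,\qquad \chi(c_3/\nu_1)=\nu_1\phi(c_3/\nu_1)-\phi(c_3)<0 .
\ee
Inside the interval $c_1<c_2<c_3$, and $\chi'=\nu_1[\phi'(c_1)-\phi'(c_2)]<0$. So there is a unique root, and it depends continuously on $c_3$.

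Along this family, $\sum_\alpha N_\alpha/\kappa_\alpha$ tends to zero as $c_3\to0$, and exceeds one at $c_3=\frac12$. It therefore takes the value $1-\sigma/2$ required by \eqref{ext}. At that point $\Lambda$ has rank one and contains the primitive vector $\nu$. Thus $\Lambda=\mathbb Z\nu$, and the minimum is $|\nu|=R$.
\end{proof}

The smallest case is $d=13$, with $a_1=a_2>a_3=a_4>a_5=a_6$ chosen as in the proof for $\nu=(2,-2,1)$. The new integrals are the real and imaginary parts of the quintic
\be
W=(z_1\zeta_2-z_2\zeta_1)^2\,(\bar z_3\bar\zeta_4-\bar z_4\bar\zeta_3)^2\,(z_5\zeta_6-z_6\zeta_5).
\ee
Resonance also occurs whenever three multiple blocks have rational $a_\alpha/r_H$, since \eqref{Lambda} then imposes two rational equations on three unknowns. For example, in $d=15$ the parameters $a_i/r_H=(2,2,3,3,7,7,\frac43)$ satisfy \eqref{ext}. Their multiple blocks have $c_\alpha=(\frac25,\frac3{10},\frac7{50})$ and $\kappa_\alpha=(5,10,50)$, so $\Lambda=\mathbb Z\,(7,-21,25)$. On this spacetime the linear and quadratic integrals generate all Killing tensors up to rank $52$, and new ones appear at rank $53$.

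\section{Summary and Discussion}\label{sec:sum}

We have found all Killing tensors of the NHEMP geometries with nonvanishing rotation parameters. The question of \cite{HNS} about special parameters has two different answers. At fixed azimuthal momenta, the number of independent polynomial integrals depends only on which parameters coincide, and is given by \eqref{count}. When the azimuthal angles are kept, there are further Killing tensors exactly when $\Lambda\ne0$. These also commute with the angular Hamiltonian \eqref{ang}. They carry azimuthal charge, which is why they cannot be seen in the reduced system.

The resonance condition has a simple meaning in terms of the original black hole. The two equations \eqref{Lambda} say that the function
\be
x\longmapsto\sum_\alpha\frac{\nu_\alpha a_\alpha}{x^2+a_\alpha^2}
\ee
has a zero of order at least two at $x=r_H$. The first of them is an integer relation among the angular velocities of the horizon. The second is the same relation among the constants $k_\alpha$ of the near horizon metric.

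Our results concern integrals polynomial in the momenta. We have not classified conformal Killing tensors, which are conserved only along null geodesics. Nor have we treated the vanishing horizon limit considered in \cite{DNSS}, or the Myers-Perry metric away from the horizon. A natural next case is the near horizon geometry with a cosmological constant, whose rank two Killing tensors are known \cite{Sad}.

\begin{thebibliography}{99}
\bibitem{bh} J.~M.~Bardeen and G.~T.~Horowitz, Phys. Rev. D \textbf{60} (1999) 104030.
\bibitem{FKLR} P.~Figueras, H.~K.~Kunduri, J.~Lucietti and M.~Rangamani, Phys. Rev. D \textbf{78} (2008) 044042.
\bibitem{mp} R.~C.~Myers and M.~J.~Perry, Annals Phys. \textbf{172} (1986) 304.
\bibitem{GNS} A.~Galajinsky, A.~Nersessian and A.~Saghatelian, JHEP \textbf{06} (2013) 002, arXiv:1303.4901.
\bibitem{HNS} T.~Hakobyan, A.~Nersessian and M.~M.~Sheikh-Jabbari, \emph{Near horizon extremal Myers-Perry black holes and integrability of associated conformal mechanics}, arXiv:1703.00713.
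\bibitem{Dem} H.~Demirchian, \emph{Note on constants of motion in conformal mechanics associated with near horizon extremal Myers-Perry black holes}, arXiv:1706.04861.
\bibitem{DNSS} H.~Demirchian, A.~Nersessian, S.~Sadeghian and M.~M.~Sheikh-Jabbari, \emph{On integrability of geodesics in near-horizon extremal geometries: Case of Myers-Perry black holes in arbitrary dimensions}, arXiv:1802.03551.
\bibitem{Cher} D.~Chernyavsky, \emph{Reducibility of Killing tensors in $d>4$ NHEK geometry}, arXiv:1309.1299.
\bibitem{Sad} S.~Sadeghian, \emph{Hidden symmetries of near-horizon extremal Kerr-AdS-NUT geometries}, arXiv:1807.08985.
\bibitem{PK} E.~Pol\'a\v{s}kov\'a and P.~Krtou\v{s}, \emph{Higher-dimensional black holes with multiple equal rotations}, arXiv:2111.03734.
\bibitem{GHKW} G.~W.~Gibbons, T.~Houri, D.~Kubiz\v{n}\'ak and C.~M.~Warnick, Phys. Lett. B \textbf{700} (2011) 68.
\bibitem{CG} M.~Cariglia and A.~Galajinsky, Phys. Lett. B \textbf{744} (2015) 320.
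\bibitem{GK} F.~Gray and D.~Kubiz\v{n}\'ak, \emph{Slowly rotating black holes with exact Killing tensor symmetries}, arXiv:2110.14671.
\bibitem{GOKK} F.~Gray, G.~Odak, P.~Krtou\v{s} and D.~Kubiz\v{n}\'ak, \emph{On a lower-dimensional Killing vector origin of irreducible Killing tensors}, arXiv:2504.18287.
\bibitem{Moser} J.~Moser, \emph{Various aspects of integrable Hamiltonian systems}, in Dynamical Systems, Progr. Math. \textbf{8}, Birkh\"auser (1980).
\bibitem{DH} H.~R.~Dullin and H.~Han{\ss}mann, \emph{The degenerate C. Neumann system I: symmetry reduction and convexity}, arXiv:1205.1834.
\bibitem{Jov} B.~Jovanovi\'c, \emph{The Jacobi-Rosochatius problem on an ellipsoid: the Lax representations and billiards}, arXiv:1303.6204.
\bibitem{Kn} H.~Kn\"orrer, J. Reine Angew. Math. \textbf{355} (1985) 67.
\bibitem{BK} R.~F.~Bikbaev and S.~B.~Kuksin, Lett. Math. Phys. \textbf{28} (1993) 115.
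\bibitem{Zig} S.~L.~Ziglin, Funct. Anal. Appl. \textbf{16} (1982) 181.
\bibitem{HGDR} J.~Hietarinta, B.~Grammaticos, B.~Dorizzi and A.~Ramani, Phys. Rev. Lett. \textbf{53} (1984) 1707.
\bibitem{Wolf} T.~Wolf, Comput. Phys. Commun. \textbf{115} (1998) 316.
\bibitem{GL} A.~R.~Gover and T.~Leistner, \emph{Invariant prolongation of the Killing tensor equation}, arXiv:1802.05866.
\bibitem{Tak} M.~Takeuchi, Tsukuba J. Math. \textbf{7} (1983) 233.
\bibitem{Tho} G.~Thompson, J. Math. Phys. \textbf{27} (1986) 2693.
\end{thebibliography}

\end{document}
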